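\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dive}{div}

\title{Connectedness of the optimal sets for monotone functionals
of the Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sets of given volume in $\R^N$, $N\ge2$, that minimize a convex combination of the
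first three Dirichlet eigenvalues. We prove that they are all connected, unless the combination
reduces to $\la_2$. This settles a conjecture of Iversen and Mazzoleni in the plane and extends it
to every dimension.

More generally, for a monotone $C^1$ function $F$ of any number of eigenvalues, penalized by the
volume, the single condition $\partial_1F>0$ forces every minimizer to be connected and to have
analytic boundary outside a closed set of dimension at most $N-3$. The proofs rest on a
small volume perturbation: a neck of radius $\e$ between two tangent components costs a volume of
order $\e^{N+1}$, and lowers suitable eigenvalues by an amount of order $\e^N$.
\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49Q10, 35P15, 35R35.}

\section{Introduction}\label{sec_intro}

Disconnected sets appear very early in spectral shape optimization. At fixed volume the first
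Dirichlet eigenvalue is minimized by a ball, but the second one is minimized by two equal disjoint
balls, see \cite{He}. For more general costs optimal sets are known to exist \cite{Bu,MP}. They
can hardly ever be identified, and one of the first questions about their geometry is whether
they consist of a single piece.

Two approaches to this question are available. The first goes back to Wolf and Keller \cite{WK}:
one bounds the cost of a disconnected set from below by isoperimetric inequalities, and compares
the result with the cost of an explicit competitor. This shows that the minimizers of $\la_3$ are
connected in dimensions two and three, and it was pushed further in \cite{vdBI,IM}. Its outcome
depends on the values of Bessel zeros, hence on the dimension and on the coefficients of the cost.
The second approach uses free boundary techniques. In this way Mazzoleni, Terracini and Velichkov
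\cite{MTV} proved that the minimizers of $\la_1+\dots+\la_k$ are connected, and regular outside a
small set; Kriventsov and Lin \cite{KL1} obtained regularity for costs that are strictly increasing
in \emph{each} of $\la_1,\dots,\la_k$. If some eigenvalues are missing from the cost, the available
theory \cite{KL2} allows for cusps, that is, boundary points of density one. Two tangent
components produce exactly such a point, so that this theory does not exclude them.

In this paper we bring the components into contact and compute the effect of opening small necks
between them. At leading order each neck acts on each eigenspace as a nonpositive quadratic form
of rank at most one, while its volume is negligible. Connectedness then becomes a matter of
comparing ranks with multiplicities, and no numerical information is needed.
\bigskip

Let $N\ge2$. For a quasi-open set $\Om\subset\R^N$ with Lebesgue measure $0<|\Om|<\infty$, let
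$\la_1(\Om)\le\la_2(\Om)\le\dots$ be the eigenvalues of the Dirichlet Laplacian, repeated according
to multiplicity. Sets that differ by zero capacity are identified. We call $\Om$
\emph{disconnected} if it is the union of two disjoint quasi-open sets of positive measure, and
\emph{connected} otherwise. For open sets this is the usual notion.

Our model problem is
\begin{equation}\label{prob_three}
\min\left\{\alpha\la_1(\Om)+\beta\la_2(\Om)+(1-\alpha-\beta)\la_3(\Om):\
\Om\subset\R^N\text{ quasi-open},\ |\Om|=1\right\},
\end{equation}
where $\alpha,\beta\ge0$ and $\alpha+\beta\le1$. By outer approximation, a set that is optimal among
open sets also solves \eqref{prob_three}. Iversen and Mazzoleni \cite{IM} proved connectedness for
some ranges of the parameters, and conjectured that in the plane $\beta=1$ is the only exception.
The planar problem was also studied, largely by numerical means, by Osting and Kao \cite{OK}. Our
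first result proves the conjecture, with no restriction on the dimension.

\begin{theorem}\label{theo_three}
Let $N\ge2$, $\alpha,\beta\ge0$, $\alpha+\beta\le1$ and $\beta\neq1$. Then every solution of
\eqref{prob_three} is connected.
\end{theorem}

Most of the argument does not depend on the number of eigenvalues. From now on we fix $k\ge1$ and
\[
F:(0,\infty)^k\to[0,\infty)\quad\text{of class $C^1$, nondecreasing in each variable,}
\]
and by a \emph{minimizer} we mean a solution of
\begin{equation}\label{prob_F}
\min\left\{F(\la_1(\Om),\dots,\la_k(\Om))+|\Om|:\ \Om\subset\R^N\text{ quasi-open},\
0<|\Om|<\infty\right\}.
\end{equation}
If $F>0$ is homogeneous of positive degree, as in \eqref{prob_three}, every optimal set at fixed
volume has a dilate that solves \eqref{prob_F}. Given a minimizer $\Om$, we write
\[
a_i:=\partial_iF(\la_1(\Om),\dots,\la_k(\Om))\ge0,
\]
and we say that the index $i$ is \emph{active} if $a_i>0$.

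\begin{theorem}\label{theo_connected}
Let $\Om$ be a minimizer, and assume that either
\begin{enumerate}[\rm(i)]
\item the index $1$ is active, or
\item $k\ge3$ and the indices $2,\dots,k$ are active.
\end{enumerate}
Then $\Om$ is connected.
\end{theorem}

\begin{remark}
The two alternatives cover all the parameters in Theorem \ref{theo_three}, except for the vertex
$\alpha=\beta=0$. There we open three necks between three mutually tangent balls. In particular,
three equal balls are not optimal for $\la_3$ when $N\ge4$, contrary to the expectation in
\cite[Open Problem 8]{He}. For the third Neumann eigenvalue, a connected set that does better than
three balls was recently constructed in \cite{Neu}.
\end{remark}

In case (i), connectedness allows us to bound the torsion function of $\Om$ by its first
eigenfunction. This rules out the cusps left open in \cite{KL2}, and gives the following.

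\begin{theorem}\label{theo_regular}
Let $\Om$ be a minimizer for which the index $1$ is active. Then, up to zero capacity, $\Om$ is a
bounded connected open set, no point of $\partial\Om$ has density one, and $\partial\Om$ is an
analytic hypersurface outside a closed set of Hausdorff dimension at most $N-3$. If $N=2$, then
$\Om$ is bounded by finitely many disjoint analytic Jordan curves.
\end{theorem}

For instance, Theorems \ref{theo_connected} and \ref{theo_regular} apply to $\la_k+t\la_1$ for all
$k$ and all $t>0$. Our last result holds for an arbitrary set of active indices.

\begin{theorem}\label{theo_multiple}
Let $\Om$ be an open, disconnected minimizer. Then every active index $j$ satisfies $j\ge2$ and
\[
\la_{j-1}(\Om)=\la_j(\Om).
\]
\end{theorem}

\begin{remark}
Let $F=a_j\la_j+\dots+a_k\la_k$, with positive coefficients of sum one. Then $F\le\la_k$ on every
set, and by Theorem \ref{theo_multiple} equality holds on any open disconnected minimizer. Such a
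set must therefore minimize $\la_k$ alone among the sets of its volume. We do not decide
connectedness for $F=\la_k$ with $k\ge4$. For $k=N+2$ the union of two unequal balls has been
proposed as the optimal set, see \cite{DZ}, and this is compatible with our results.
\end{remark}

\begin{remark}
Translating the components of a minimizer until they touch is a known device, see for instance
\cite{MTV}. For two equal, slightly overlapping balls, Brasco, Nitsch and Pratelli \cite{BNP} showed
that the gain in $\la_1$ dominates the losses in $\la_2$ and in volume; Proposition \ref{prop_neck}
extends their observation to arbitrary eigenspaces and to several necks. To use it on a minimizer
we have to find points of contact at which the boundary is smooth and a given, possibly
sign-changing, eigenfunction has nonzero gradient.
\end{remark}

Section \ref{sec_opt} contains an optimality condition that allows for multiple eigenvalues and
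singular perturbations. In Section \ref{sec_support} we find the points of contact. Section
\ref{sec_neck} deals with the necks and contains the proofs of Theorems \ref{theo_multiple},
\ref{theo_connected} and \ref{theo_three}, while Theorem \ref{theo_regular} is proved in Section
\ref{sec_cusp}. The results we take from the literature are stated in Appendix \ref{sec_app}.

\section{First order optimality conditions}\label{sec_opt}

In this section we reduce the problem to a convenient class of minimizers, and we prove the
inequality against which all our competitors will be tested. Functions in $H^1_0(\Om)$ are extended
by zero, and $(\cdot,\cdot)$, $\norm{\cdot}$ denote the scalar product and the norm of $L^2(\R^N)$.

The spectrum of a disjoint union is the union of the spectra. Hence a minimizer $\Om$ cannot be split
into more than $k$ disjoint quasi-open sets of positive measure: one of them could be discarded
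without changing $\la_1,\dots,\la_k$. It follows that $\Om$ is the disjoint union of $p\le k$
connected quasi-open sets, its \emph{components}. For the same reason,
\begin{equation}\label{eq_contributes}
\la_1(A)\le\la_k(\Om)\qquad\text{for every component $A$.}
\end{equation}
The components are bounded by Theorem \ref{theo_bucur}. If we move them rigidly and keep them
disjoint, we obtain another minimizer with the same spectrum.

For a bounded quasi-open set $A$ we consider the compact set
\[
K_A:=\{x\in\R^N:|A\cap B_r(x)|>0\text{ for all }r>0\},
\]
and the quasi-open set $A^\sharp\supset A$ defined in \eqref{eq_sharp}, which has the same measure
as $A$. We say that $A$ is \emph{saturated} if $A=A^\sharp$.

\begin{definition}
A minimizer is \emph{normalized} if its components $A$ are saturated and the sets $K_A$ are
pairwise disjoint.
\end{definition}

\begin{lemma}\label{lem_normalize}
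Let $\Om$ be a minimizer with components $A_1,\dots,A_p$, and let $\widehat\Om$ be the union of
sufficiently distant translates of $A_1^\sharp,\dots,A_p^\sharp$. Then $\widehat\Om$ is a normalized
minimizer with $p$ components. It has the same active indices as $\Om$, and
$\la_j(\widehat\Om)=\la_j(\Om)$ for every active $j$.
\end{lemma}
\begin{proof}
Each $A_i^\sharp$ is connected, because a splitting of it would induce one of $A_i$. Let $\xi$ and
$\widehat\xi$ be the vectors of the first $k$ eigenvalues of $\Om$ and $\widehat\Om$. We have
$|\widehat\Om|=|\Om|$ and $\widehat\xi\le\xi$ componentwise, so that $\widehat\Om$ is a minimizer and
$F(\widehat\xi)=F(\xi)$. The function $h\mapsto F(\xi+h)-F(\widehat\xi+h)$ is nonnegative and vanishes
at $h=0$, whence $\nabla F(\widehat\xi)=\nabla F(\xi)$. Finally, if $\widehat\xi_j<\xi_j$, then
$F(\xi-te_j)=F(\xi)$ for small $t>0$, and $j$ is not active.
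\end{proof}

Given a minimizer $\Om$, let $\La_1<\dots<\La_s$ be the distinct values among
$\la_1(\Om),\dots,\la_k(\Om)$. We denote by $E_l$ the whole eigenspace of $\La_l$, by $n_l$ the number
of eigenvalues smaller than $\La_l$, and we set $V:=E_1\oplus\dots\oplus E_s$.

\begin{lemma}\label{lem_opt}
Let $\Om$ be a minimizer. Let $t_n\to0^+$, let $\Om_n$ be quasi-open sets and let
$T_n:V\to H^1_0(\Om_n)$ be linear maps. Assume that, for some $\theta\in\R$ and some quadratic forms
$q_l$ on $E_l$,
\begin{enumerate}[\rm(a)]
\item $|\Om_n|\le|\Om|+\theta t_n+o(t_n)$;
\item for all $u,v\in V$,
\[
(\nabla T_nu,\nabla T_nv)=(\nabla u,\nabla v)+o(\sqrt{t_n}),\qquad (T_nu,T_nv)=(u,v)+o(\sqrt{t_n});
\]
\item $\norm{\nabla T_nu}^2-\La_l\norm{T_nu}^2=t_nq_l(u)+o(t_n)$ for all $l$ and all $u\in E_l$.
\end{enumerate}
Let $\tau_{n_l+1}\le\dots\le\tau_{n_l+\dim E_l}$ be the eigenvalues of $q_l$ with respect to the $L^2$
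product. Then
\begin{equation}\label{ineq_opt}
\theta+\sum_{i=1}^ka_i\tau_i\ge0.
\end{equation}
\end{lemma}
\begin{proof}
As $V$ has finite dimension, the remainders are uniform on its unit ball. By (b), $T_n$ is injective
for large $n$. Fix $\delta>0$ and $i\le k$, and write $i=n_l+m$ with $1\le m\le\dim E_l$. Let
$S\subset E_l$ be spanned by the first $m$ eigenvectors of $q_l$, and let
$W:=E_1\oplus\dots\oplus E_{l-1}$. For $v\in W$, $u\in S$ and large $n$ we have
\begin{multline*}
\norm{\nabla T_n(v+u)}^2-\big(\La_l+t_n(\tau_i+\delta)\big)\norm{T_n(v+u)}^2\\
\le-c\norm{v}^2+o(\sqrt{t_n})\norm{v}\norm{u}-\frac\delta2t_n\norm{u}^2\le0,
\end{multline*}
where $c>0$ does not depend on $n$. Since $\dim(W\oplus S)=i$, the min-max principle gives
$\la_i(\Om_n)\le\la_i(\Om)+t_n(\tau_i+\delta)$. By the minimality of $\Om$, and since $F$ is monotone
and $C^1$, we obtain $\theta+\sum_ia_i(\tau_i+\delta)\ge0$. It remains to let $\delta\to0^+$.
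\end{proof}

As a first application we derive an Euler--Lagrange equation. The separation argument is the usual
one for multiple eigenvalues, see e.g. \cite{EI}.

\begin{proposition}\label{prop_stationary}
Let $\Om$ be a minimizer. There is a finite family $U=(U_1,\dots,U_d)$ of eigenfunctions of $\Om$, with
eigenvalues $\sigma_1,\dots,\sigma_d$, such that for every $X\in C^\infty_c(\R^N;\R^N)$
\begin{equation}\label{eq_stationary}
\int_{\R^N}\Big[\Big(|\nabla U|^2-\sum_i\sigma_iU_i^2+\chi_\Om\Big)\dive X
-2\sum_i\nabla U_i\cdot DX\,\nabla U_i\Big]dx=0.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi_n:=\mathrm{Id}+t_nX$, $\Om_n:=\Phi_n(\Om)$ and $T_nu:=u\circ\Phi_n^{-1}$. A change of
variables shows that Lemma \ref{lem_opt} applies, with
\[
\theta=\int_\Om\dive X\,dx,\qquad
q_l^X(u)=\int_{\R^N}\big[(|\nabla u|^2-\La_lu^2)\dive X-2\nabla u\cdot DX\,\nabla u\big]dx.
\]
Let $b_l$ be the sum of the $a_i$ with $\la_i(\Om)=\La_l$. Let $\mathcal P$ be the compact convex set
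of the families $P=(P_l)$, where $P_l$ is a nonnegative symmetric operator on $E_l$ with trace $b_l$.
Regarding $q_l^X$ as a symmetric operator, we set
\[
G(P,X):=\int_\Om\dive X\,dx+\sum_l\operatorname{tr}(P_l\,q_l^X).
\]
This function is affine in $P$ and linear in $X$, and \eqref{ineq_opt} implies
$\max_{\mathcal P}G(\cdot,X)\ge0$ for every $X$.

Given $X_1,\dots,X_m$, the image of $\mathcal P$ under $P\mapsto(G(P,X_h))_h$ is a compact convex
subset of $\R^m$. It contains the origin, for otherwise a separating hyperplane would provide a
linear combination $X$ of the $X_h$ with $\max_{\mathcal P}G(\cdot,X)<0$. By the finite intersection
property, some $P\in\mathcal P$ satisfies $G(P,X)=0$ for all $X$. Writing each $P_l$ as a sum of
operators $U_i\otimes U_i$ with $U_i\in E_l$, we get \eqref{eq_stationary}.
\end{proof}

\section{Regularity at the supporting points}\label{sec_support}

Throughout this section $A$ is a component of a normalized minimizer $\Om$. We call $x\in K_A$ a
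\emph{supporting point} if it maximizes a nonzero linear function on $K_A$. These are the points at
which another component can certainly be attached, and our goal is to show that they are smooth.

By Theorem \ref{theo_KL}, near any point of the reduced boundary $\partial^*A$ the set $A$ coincides
a.e. with one side of an analytic graph. Since $A$ is saturated, each eigenfunction of $A$ solves
its equation on that side and has zero trace on the graph. It is therefore smooth up to the graph.
Thus it is enough to prove that supporting points belong to $\partial^*A$. We start with a variant
of the classical linear expansion of subharmonic functions, cf. \cite[Lemma 11.17]{CS}.

\begin{lemma}\label{lem_blowup}
Let $v\in H^1(\R^N)$ be nonnegative and compactly supported, with $v=0$ a.e. in $\{x_N<0\}$ and
$\Delta v\ge-M$ in $\R^N$ for some $M>0$. Let $v_r(x):=v(rx)/r$. Then every sequence $r\to0^+$ has a
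subsequence along which $v_r\to c\,x_N^+$ strongly in $H^1_{\rm loc}(\R^N)$, for some $c\ge0$.
\end{lemma}
\begin{proof}
If $v$ is supported in $\{0\le x_N\le h\}$, comparison with $Mx_N(h-x_N)/2$ in this slab gives
$v\le Cx_N^+$. Consider the nonnegative measure $\mu:=\Delta v+M$ and, for $0<\rho<1$, the function
\[
\psi_\rho(x):=x_N^+\big(\max\{\rho,|x|\}^{-N}-1\big)^+ .
\]
It is harmonic in the upper halves of $B_\rho$ and of $B_1\setminus\overline{B_\rho}$. Integrating by
parts,
\[
\int\psi_\rho\,d\mu=N\int_{\partial B_1}v\,x_N\,d\HH-\frac{N}{\rho^{N+1}}\int_{\partial B_\rho}v\,x_N\,d\HH
+M\int\psi_\rho\,dx\le C,
\]
with $C$ independent of $\rho$. Hence $x_N^+|x|^{-N}$ is $\mu$-integrable in $B_{1/2}\setminus\{0\}$.
Consequently the measures $\mu_r:=\Delta v_r+Mr$ satisfy, for every $R>0$,
\begin{equation}\label{eq_mass}
\int_{B_R}x_N^+\,d\mu_r=r^{-N}\int_{B_{Rr}}x_N^+\,d\mu\to0\qquad\text{as }r\to0^+.
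\end{equation}

Since $0\le v_r\le Cx_N^+$, the Caccioppoli inequality bounds $v_r$ in $H^1_{\rm loc}$. Along a
subsequence, $v_r\to v_0$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By \eqref{eq_mass}
the limit is harmonic in $\{x_N>0\}$, and $0\le v_0\le Cx_N^+$. Odd reflection and Liouville's theorem
give $v_0=c\,x_N^+$. Finally, let $0\le\zeta\in C^\infty_c(\R^N)$. From $|v_r-v_0|\le Cx_N^+$ and
\eqref{eq_mass} we get
\[
\Big|\int\nabla v_r\cdot\nabla\big(\zeta(v_r-v_0)\big)dx\Big|\le C\int\zeta x_N^+\,d\mu_r+O(r)\to0,
\]
and therefore $\int\zeta|\nabla(v_r-v_0)|^2dx\to0$.
\end{proof}

\begin{proposition}\label{prop_support}
Every supporting point of $A$ belongs to $\partial^*A$.
\end{proposition}
\begin{proof}
We may assume that the point is the origin and that $K_A\subset\{x_N\ge0\}$. Let $U$ be the
restriction to $A$ of the family in Proposition \ref{prop_stationary}, and let $w$ be the torsion
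function of $A$. By \eqref{ineq_kato}, Lemma \ref{lem_blowup} applies to $w$ and to each $U_i^\pm$.
Given any sequence $r\to0^+$, we thus find a subsequence, $c\ge0$ and $b\in\R^d$ such that
\[
w_r\to c\,x_N^+,\qquad U_r\to b\,x_N^+\qquad\text{strongly in }H^1_{\rm loc}(\R^N).
\]
If $c=0$, then \eqref{ineq_mean} would give $\norm{w_r}_{L^\infty(B_1)}\to0$, against
\eqref{ineq_nondeg}. Hence $c>0$. Since $w_r$ vanishes outside $A_r:=A/r$, it follows that
$\chi_{A_r}\to\chi_{\{x_N>0\}}$ in $L^1_{\rm loc}$. The other components stay away from the origin, so we
can rescale \eqref{eq_stationary} and pass to the limit. We find
\[
0=\int_{\{x_N>0\}}\big[(|b|^2+1)\dive X-2|b|^2\partial_NX_N\big]dx=(|b|^2-1)\int_{\{x_N=0\}}X_N\,d\HH
\]
for all $X$, that is, $|b|=1$.

Next we bound the perimeter. Near a point of $\partial^*A$ everything is smooth, and integration by
parts in \eqref{eq_stationary} yields $|\partial_\nu U|=1$ on $\partial^*A$. In particular $|U|$ is
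smooth up to the boundary there, with inner normal derivative equal to one. On the other hand, $|U|$
is the supremum of the functions $(U\cdot e)^+$ with $|e|=1$. By \eqref{ineq_kato}, for some $M$ the
distribution $\Delta|U|+M$ is then a nonnegative measure on $\R^N$. Its restriction to $\partial^*A$ is
the surface measure, so that De Giorgi's structure theorem gives $|D\chi_A|\le\Delta|U|+M$. After
rescaling,
\[
|D\chi_{A_r}|\le\Delta|U_r|+Mr\ \overset{*}{\rightharpoonup}\ \Delta x_N^+=\HH|_{\{x_N=0\}}.
\]
The limit measure does not charge $\partial B_1$. Denoting by $\omega_{N-1}$ the volume of the unit
ball of $\R^{N-1}$, we deduce that
\[
D\chi_{A_r}(B_1)\to\omega_{N-1}e_N,\qquad\limsup|D\chi_{A_r}|(B_1)\le\omega_{N-1}.
\]
The initial sequence was arbitrary, hence $D\chi_A(B_r)/|D\chi_A|(B_r)\to e_N$ as $r\to0^+$. This means
that $0\in\partial^*A$.
\end{proof}

\begin{lemma}\label{lem_good_point}
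Let $u$ be an eigenfunction of $A$ such that $u\ne0$ a.e. in $A$. Then $\partial_\nu u\ne0$ at some
supporting point of $A$.
\end{lemma}
\begin{proof}
Let $x_0$ maximize $|x|$ on $K_A$. After a rotation $x_0=|x_0|e_N$, and $x_0$ is the only maximum
point of $x_N$ on $K_A$. By Proposition \ref{prop_support}, in a small cylinder $Q$ around $x_0$ we have
$K_A=\{x_N\le g(x')\}$ with $g$ analytic. The graph touches the sphere $\partial B_{|x_0|}$ from inside,
so that $D^2g(0)<0$, and we may assume that $g$ is concave.

Let $y$ be a point of the graph and $\nu(y)$ its outer normal. If $y$ is close enough to $x_0$, then by
compactness all maximum points of $x\mapsto x\cdot\nu(y)$ on $K_A$ lie in $Q$. By concavity, $y$ is one
of them. Hence a whole neighborhood of $x_0$ in the graph consists of supporting points.

If $\partial_\nu u$ vanished on this neighborhood, then $u$ would solve its equation in a full ball
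around $x_0$. It would be analytic there and zero above the graph, hence zero in the ball. This
contradicts the assumption on $u$.
\end{proof}

\section{Opening of small necks}\label{sec_neck}

We now compute the effect of small necks on the spectrum, and deduce the connectedness results.

\begin{definition}\label{def_contact}
Let $\Om$ be a minimizer with saturated components. We say that $z$ is a \emph{contact point} if,
in suitable orthonormal coordinates centered at $z$, there are two components $A^\pm$ that coincide
a.e., near the origin, with $\{\pm x_N>g_\pm(x')\}$, where $g_\pm\ge0$ are smooth and $g_\pm(0)=0$, and if
the other components stay away from $z$. For $u\in V$ we then set
\[
L_z(u):=\partial_N(u|_{A^+})(0)-\partial_N(u|_{A^-})(0),
\]
which is the sum of the two inner normal derivatives of $u$ at $z$.
\end{definition}

Fix a nonzero, nonnegative radial function $\eta\in C_c^\infty(B_1)$. Multiplying it by a constant,
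we can arrange that
\[
\int_{\R^N}|\nabla\eta|^2dx=\int_{\{x_N=0\}}\eta\,d\HH=:\kappa>0.
\]
We write $\eta_{z,\e}(x):=\e\,\eta((x-z)/\e)$.

\begin{proposition}\label{prop_neck}
Let $\Om$ be a minimizer with saturated components, and let $Z$ be a finite set of contact points.
Define
\begin{equation}\label{eq_neck}
\Om_\e:=\Om\cup\bigcup_{z\in Z}B_\e(z),\qquad T_\e u:=u+\sum_{z\in Z}L_z(u)\,\eta_{z,\e}.
\end{equation}
As $\e\to0^+$, assumptions {\rm(a)--(c)} of Lemma \ref{lem_opt} hold with $t=\e^N$, $\theta=0$ and
$q_l=-\kappa\sum_{z\in Z}L_z^2$.

Consequently, if the family $(L_z)_{z\in Z}$ has rank at least $m$ on $E_l$, then none of the indices
$n_l+1,\dots,n_l+m$ is active.
\end{proposition}
\begin{proof}
Fix $z\in Z$ and use the coordinates of Definition \ref{def_contact}. Since $0\le g_\pm(x')\le C|x'|^2$,
\begin{equation}\label{ineq_gap}
|B_\e(z)\setminus\Om|\le C\e^{N+1},
\end{equation}
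which gives (a). Let $u\in V$ and $c_\pm:=\partial_N(u|_{A^\pm})(0)$. The function $u$ is smooth up to
both graphs and vanishes on them. Hence $u=O(\e)$ and $\nabla u=c_\pm e_N+O(\e)$ in $A^\pm\cap B_\e(z)$.
As $\nabla\eta_{z,\e}$ is uniformly bounded, \eqref{ineq_gap} yields
\begin{align*}
(\nabla u,\nabla\eta_{z,\e})&=c_+\int_{\{x_N>0\}}\partial_N\eta_{z,\e}\,dx
+c_-\int_{\{x_N<0\}}\partial_N\eta_{z,\e}\,dx+O(\e^{N+1})\\
&=-\kappa\e^NL_z(u)+O(\e^{N+1}).
\end{align*}
Moreover $\norm{\nabla\eta_{z,\e}}^2=\kappa\e^N$, and the balls $B_\e(z)$ are disjoint for small $\e$.
Therefore, for $u,v\in V$,
\begin{align*}
(\nabla T_\e u,\nabla T_\e v)&=(\nabla u,\nabla v)-\kappa\e^N\sum_{z\in Z}L_z(u)L_z(v)+O(\e^{N+1}),\\
(T_\e u,T_\e v)&=(u,v)+O(\e^{N+2}).
\end{align*}
This proves (b) and (c). All the numbers $\tau_i$ are nonpositive, and under the rank assumption
$\tau_{n_l+1},\dots,\tau_{n_l+m}$ are negative. The last claim now follows from \eqref{ineq_opt}.
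\end{proof}

To produce contact points, we stack the components on top of each other.

\begin{proposition}\label{prop_chain}
Let $\Om$ be a minimizer with $p$ components, let $j$ be an active index, and let $n$ be the number of
eigenvalues of $\Om$ smaller than $\La:=\la_j(\Om)$. Assume that there are $q$ components $A$, each
having an eigenfunction with eigenvalue $\La$ that is nonzero a.e. in $A$. Then
\[
j-n>\min\{q,p-1\}.
\]
\end{proposition}
\begin{proof}
Assume by contradiction that $j-n\le\min\{q,p-1\}$. Let $\widehat\Om$ be given by Lemma
\ref{lem_normalize}, and let $\widehat n$ be the number of its eigenvalues smaller than $\La$. Since
$\la_j(\widehat\Om)=\La$, we have $n\le\widehat n<j$.

We first check that enough eigenfunctions survive in $\widehat\Om$. For all components $A$ but at most
$\widehat n-n$, the sets $A$ and $A^\sharp$ have the same number $d$ of eigenvalues below $\La$. Let $A$
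be such a component and $u$ an eigenfunction of $A$ with eigenvalue $\La$. The span of $u$ and of the
first $d$ eigenfunctions of $A$ contains some $v\ne0$ orthogonal to the first $d$ eigenfunctions of
$A^\sharp$. The Rayleigh quotient of $v$ is at least $\la_{d+1}(A^\sharp)\ge\La$. It is also at most
$\La$, with equality only if $v$ is a multiple of $u$. Hence $v$ is a multiple of $u$, it attains
$\la_{d+1}(A^\sharp)=\La$, and $u$ is an eigenfunction of $A^\sharp$.

Set $m:=j-\widehat n$, so that $1\le m\le p-1$ and $m\le q-(\widehat n-n)$. We can then label the
components of $\widehat\Om$ as $A_1,\dots,A_p$ in such a way that, for $h\le m$, $A_h$ has an
eigenfunction $u_h$ with eigenvalue $\La$ that is nonzero a.e. in $A_h$. By Lemma
\ref{lem_good_point}, after rotating $A_h$ we have $\partial_\nu u_h(z_h)\ne0$ at a point $z_h$ that
maximizes $x_N$ on $K_{A_h}$. For $h=1,\dots,m$ in turn, we translate $A_{h+1}$ so that a minimum
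point of $x_N$ on $K_{A_{h+1}}$ coincides with $z_h$. The remaining components are moved far away.

The sets $A_1,\dots,A_{m+1}$ now lie in consecutive disjoint open slabs. We have thus obtained a
minimizer with the same spectrum as $\widehat\Om$, and by Proposition \ref{prop_support} the points
$z_1,\dots,z_m$ are contact points. Since $L_{z_h}(u_h)\ne0$ and $L_{z_h}(u_i)=0$ for $i<h$, these
functionals have rank $m$ on the eigenspace of $\La$. By Proposition \ref{prop_neck} the index
$\widehat n+m=j$ is not active, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_multiple}]
The number $\la_j(\Om)$ is an eigenvalue of some component. This is a connected open set, so its
eigenfunctions are analytic and nonzero almost everywhere. Proposition \ref{prop_chain} applies with
$q=1$ and $p\ge2$, and gives $j-n\ge2$.
\end{proof}

On a connected quasi-open set we only know that the \emph{first} eigenfunction is nonzero almost
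everywhere. The next lemma provides openness in the case where we need more. The estimate is of the
type used in \cite{BHP,BMPV}; in case (b) we obtain it with the help of a neck.

\begin{lemma}\label{lem_open}
Let $\Om$ be a minimizer, and assume that either
\begin{enumerate}[\rm(a)]
\item $\Om=A$ is connected and the index $1$ is active, or
\item $\Om$ is normalized, it has exactly two components $A$ and $A'$, $\la_1(A)=\la_1(A')$, and the
index $2$ is active.
\end{enumerate}
Let $\phi\ge0$ be the first eigenfunction of $A$, with $\norm{\phi}=1$, and consider the nonnegative
measure $\mu:=\Delta\phi+\La_1\phi$. There exist $C,r_0>0$ such that
\begin{equation}\label{ineq_measure}
\mu(B_r(y))^2\le Cr^{N-2}\,|B_{2r}(y)\setminus A|\qquad\text{for all }y\in\R^N,\ 0<r<r_0.
\end{equation}
In particular $\phi$ is continuous on $\R^N$, and $A=\{\phi>0\}$ is a connected open set.
\end{lemma}
\begin{proof}
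If \eqref{ineq_measure} fails, there are points $y_n$ and radii $r_n\to0^+$ such that
\[
\mu(B_{r_n}(y_n))^2>n\,r_n^{N-2}v_n,\qquad v_n:=|B_{2r_n}(y_n)\setminus A|.
\]
As $\mu$ is supported in $K_A$, we may assume that $y_n\to y\in K_A$. Take
$\zeta_n\in C^\infty_c(B_{2r_n}(y_n))$ with $0\le\zeta_n\le1$, $\zeta_n=1$ on $B_{r_n}(y_n)$ and
$|\nabla\zeta_n|\le2/r_n$, and let $m_n:=\int\zeta_n\,d\mu>0$. Since $v_n\to0$ and
$v_n=o(m_n^2r_n^{2-N})$, we can choose $t_n\to0^+$ with
\[
v_n=o(t_n),\qquad t_n=o(m_n^2r_n^{2-N}).
\]
The functions $f_n:=t_n\zeta_n/(2m_n)$ then satisfy
\begin{equation}\label{eq_fn}
\norm{f_n}_{H^1}^2\le C\,\frac{t_n^2\,r_n^{N-2}}{m_n^2}=o(t_n),\qquad
(\nabla\phi,\nabla f_n)-\La_1(\phi,f_n)=-\frac{t_n}2.
\end{equation}

In case (a), set $\Om_n:=\Om\cup B_{2r_n}(y_n)$ and $T_nu:=u+(u,\phi)f_n$. By \eqref{eq_fn}, Lemma
\ref{lem_opt} applies with $\theta=0$, $q_1(u)=-(u,\phi)^2$ and $q_l=0$ for $l\ge2$. It gives $a_1\le0$, a
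contradiction.

In case (b), let $\phi'$ be the first eigenfunction of $A'$, so that $E_1$ is spanned by $\phi$ and
$\phi'$. One of the two horizontal supporting hyperplanes of $K_A$ does not contain $y$; let $z\in K_A$
lie on it. By Proposition \ref{prop_support} and Lemma \ref{lem_good_point}, we can move $A'$ to the
other side of this hyperplane in such a way that $z$ is a contact point and $L_z(\phi')\ne0$. With
$\e_n:=t_n^{1/N}$, set
\[
\Om_n:=A\cup A'\cup B_{\e_n}(z)\cup B_{2r_n}(y_n),\qquad T_nu:=u+L_z(u)\,\eta_{z,\e_n}+(u,\phi)f_n.
\]
For large $n$ the support of $f_n$ meets neither $K_{A'}$ nor $B_{\e_n}(z)$. By Proposition
\ref{prop_neck} and \eqref{eq_fn}, Lemma \ref{lem_opt} applies with $\theta=0$ and
\[
q_1(u)=-\kappa L_z(u)^2-(u,\phi)^2,\qquad q_l(u)=-\kappa L_z(u)^2\quad\text{for }l\ge2.
\]
The form $q_1$ is negative definite, because $L_z(\phi')\ne0$. Thus $\tau_2<0$ and all $\tau_i\le0$,
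and \eqref{ineq_opt} contradicts $a_2>0$.

Finally, \eqref{ineq_measure} gives $\mu(B_r(y))\le Cr^{N-1}$, so that the Newtonian potential of $\mu$
is continuous. The function $\phi$ is bounded and is the potential of $\La_1\phi-\mu$, hence it is
continuous as well. By Proposition \ref{prop_basic}, $A=\{\phi>0\}$ up to zero capacity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_connected}]
Assume that $\Om$ has $p\ge2$ components. By Lemma \ref{lem_normalize} we may suppose that it is
normalized. Let $A$ be any component, and let $j$ be the smallest index with $\la_j(\Om)=\la_1(A)$; by
\eqref{eq_contributes}, $j\le k$. This index is not active: otherwise Proposition \ref{prop_chain},
applied with the first eigenfunction of $A$ and with $n=j-1$, would give $1>1$. Choosing $A$ with
$\la_1(A)=\la_1(\Om)$, we see that the index $1$ is not active. This settles case (i).

In case (ii) the same observation forces $j=1$ for every component, so that all of them have first
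eigenvalue $\la_1(\Om)=\la_2(\Om)$. Proposition \ref{prop_chain} with $j=2$, $n=0$ and $q=p$ gives $p=2$.
The first eigenvalue of each component is simple, hence $\la_2(\Om)<\la_3(\Om)$. On the other hand,
both components are open by Lemma \ref{lem_open}(b). Since the index $3$ is active, Theorem
\ref{theo_multiple} gives $\la_2(\Om)=\la_3(\Om)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_three}]
Up to a dilation, a solution $\Om$ of \eqref{prob_three} is a minimizer, with $k=3$ and
$(a_1,a_2,a_3)=(\alpha,\beta,1-\alpha-\beta)$. Theorem \ref{theo_connected}(i) applies if $\alpha>0$, and
Theorem \ref{theo_connected}(ii) applies if $\alpha=0$ and $0<\beta<1$.

Let $\alpha=\beta=0$, and assume that $\Om$ is the disjoint union of two nonempty unions of components
$A$ and $A'$. By \eqref{eq_contributes}, both have first eigenvalue at most $\la_3(\Om)$, and one of them
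also has second eigenvalue at most $\la_3(\Om)$. Choose $R$ with $\la_1(B_R)=\la_3(\Om)$. The
Faber--Krahn and Krahn--Szeg\H{o} inequalities give $|\Om|\ge3|B_R|$. Hence the union of three mutually
tangent balls of radius $R$ is a minimizer too.

Let $\phi_1,\phi_2,\phi_3$ be the positive normalized first eigenfunctions of these balls, and let $c>0$
be their common inner normal derivative. On $u=y_1\phi_1+y_2\phi_2+y_3\phi_3\in E_1$, the functionals
associated with the three contact points take the values
\[
c(y_1+y_2),\qquad c(y_2+y_3),\qquad c(y_3+y_1).
\]
They have rank three. By Proposition \ref{prop_neck} the index $3$ is not active, whereas $a_3=1$.
\end{proof}

\section{Absence of cusps}\label{sec_cusp}

It remains to prove Theorem \ref{theo_regular}. The main point is to transfer the nondegeneracy
\eqref{ineq_nondeg} from the torsion function to the first eigenfunction. For $\la_1+\dots+\la_k$, the
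nondegeneracy of the first eigenfunction is proved in \cite{MTV}. The argument below only uses
connectedness and \eqref{ineq_subsolution}.

\begin{lemma}\label{lem_harnack}
Let $\Om$ be a connected minimizer, with torsion function $w$ and first eigenfunction $\phi\ge0$.
Then $w\le C\phi$ for some $C>0$.
\end{lemma}
\begin{proof}
Let $0\le f\in H^1_0(\Om)$ and $\omega:=\{w>f\}$. With the notation of Appendix \ref{sec_app},
\[
\mathcal E(\omega)\le J((w-f)^+)\le J(w-f)=\mathcal E(\Om)+\tfrac12\norm{\nabla f}^2 .
\]
Hence \eqref{ineq_subsolution} gives
\begin{equation}\label{ineq_weak}
|\Om\cap\{f\ge w\}|\le C\norm{\nabla f}^2.
\end{equation}
For $\delta>0$ let $D_\delta:=\{0<w<\delta\}$, and let $0\le g\in H^1_0(D_\delta)$. We use Maz'ya's
truncation argument. For $t>0$, \eqref{ineq_weak} with $f=\frac\delta t\min\{(g-t)^+,t\}$ yields
\[
t^2\,|\{g\ge2t\}|\le C\delta^2\int_{\{t<g<2t\}}|\nabla g|^2dx.
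\]
Summing over $t=2^i$, $i\in\mathbb Z$, we get $\norm{g}^2\le C\delta^2\norm{\nabla g}^2$. Thus
$\la_1(D_\delta)\ge c\,\delta^{-2}$, and by \eqref{ineq_torsion} the torsion function $w_\delta$ of
$D_\delta$ satisfies
\begin{equation}\label{ineq_layer}
0\le w_\delta\le C_0\delta^2,
\end{equation}
with $C_0>0$ independent of $\delta$.

Assume that $\phi\ge mw$ q.e. on $\{w\ge\delta\}$, for some $m>0$. Then $g:=(m(w-w_\delta)-\phi)^+$
vanishes q.e. outside $D_\delta$, so that $g\in H^1_0(D_\delta)$. By the equations of $w$, $w_\delta$ and
$\phi$,
\[
\norm{\nabla g}^2=-\la_1(\Om)\,(\phi,g)\le0.
\]
Hence $\phi\ge m(w-w_\delta)$, and \eqref{ineq_layer} gives
\begin{equation}\label{ineq_step}
\phi\ge m(1-2C_0\delta)\,w\qquad\text{q.e. on }\{w\ge\delta/2\}.
\end{equation}

To start the iteration, fix $\delta_0:=1/(4C_0)$. By \eqref{ineq_kato}, the functions $(w-M\phi)^+$
have Laplacian at least $-1$ in $\R^N$. They tend to zero in $L^1$ as $M\to\infty$, because $\phi>0$ a.e.
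in $\Om$. By \eqref{ineq_mean} they tend to zero uniformly. For large $M$ we thus have
$w-M\phi\le\delta_0/2$, and so $\phi\ge w/(2M)$ on $\{w\ge\delta_0\}$. Applying \eqref{ineq_step} with
$\delta=2^{-i}\delta_0$, $i\ge0$, we conclude that
\[
\phi\ge\frac{w}{2M}\prod_{i\ge0}(1-2^{-i-1}),
\]
and the product is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_regular}]
By Theorem \ref{theo_connected} and Lemma \ref{lem_open}(a), the first eigenfunction $\phi$ is
continuous, and we may take $\Om=\{\phi>0\}$, a bounded connected open set.

Suppose that $\Om$ has density one at some $y\in\partial\Om$. Then $\mu(B_r(y))=o(r^{N-1})$ by
\eqref{ineq_measure}. Since $\phi(y)=0$ and $\Delta\phi\le\mu$,
\[
\frac1{\HH(\partial B_r)}\int_{\partial B_r(y)}\phi\,d\HH\le
\int_0^r\frac{\mu(B_\rho(y))}{\HH(\partial B_\rho)}\,d\rho=o(r).
\]
By \eqref{ineq_mean} we get $\sup_{B_r(y)}\phi=o(r)$. This contradicts \eqref{ineq_nondeg} and Lemma
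\ref{lem_harnack}.

Hence no point of $\partial\Om$ has density one. In particular, every ball centered on $\partial\Om$
meets both $\Om$ and its complement in positive measure. Thus $\partial\Om$ is contained in the boundary
of the set $\Om'$ of Theorem \ref{theo_KL}, and $\partial\Om\setminus\partial^*\Om\subset Z_{AC}$.

Near a point of $\partial^*\Om$, the set $\Om$ coincides a.e. with one open side of an analytic graph. The
points of that side have density one, so they lie in $\Om$, while $\phi$ vanishes on the closure of the
other side by continuity. Therefore $\partial\Om$ coincides there with the graph, and
$\partial\Om\setminus\partial^*\Om$ is closed. If $N=2$ this set is empty, and $\partial\Om$ is a compact
analytic one-dimensional submanifold of the plane.
\end{proof}

\appendix
\section{Background on quasi-open sets and minimizers}\label{sec_app}

We state here the results from the literature on which the proofs rely. For a quasi-open set $A$ of
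finite measure, $H^1_0(A)$ is the space of the functions of $H^1(\R^N)$ that vanish quasi-everywhere
(q.e.) outside $A$. There is a quasi-open set $A^\sharp\supset A$, with $|A^\sharp\setminus A|=0$, such that
\begin{equation}\label{eq_sharp}
H^1_0(A^\sharp)=\{u\in H^1(\R^N):u=0\text{ a.e. outside }A\}.
\end{equation}
The \emph{torsion function} $w_A$ is the minimum point in $H^1_0(A)$ of
$J(v):=\frac12\int|\nabla v|^2dx-\int v\,dx$, and we write $\mathcal E(A):=J(w_A)$. One has $A=\{w_A>0\}$
up to zero capacity. We refer to \cite{HP} for these notions. In the next statement, see \cite{FMZ} for
(i) and (ii), and \cite{vdBC} for \eqref{ineq_torsion}, which passes from open to quasi-open sets by
outer approximation.

\begin{proposition}\label{prop_basic}
Let $A$ be a quasi-open set of finite positive measure.
\begin{enumerate}[\rm(i)]
\item If $A$ is the disjoint union of quasi-open sets $A_1,\dots,A_p$, then
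$H^1_0(A)=\bigoplus_iH^1_0(A_i)$.
\item If $A$ is connected, then $\la_1(A)$ is simple and has an eigenfunction that is positive q.e.
in $A$.
\item The eigenfunctions of $A$ are bounded, and
\begin{equation}\label{ineq_torsion}
\norm{w_A}_{L^\infty}\le C_N/\la_1(A).
\end{equation}
\item If $u\in H^1_0(A)$ is a weak solution of $-\Delta u=f$ in $A$, with $f$ bounded, then
\begin{equation}\label{ineq_kato}
\Delta u^+\ge-f\,\chi_{\{u>0\}}\qquad\text{in the sense of distributions on }\R^N.
\end{equation}
\end{enumerate}
\end{proposition}

We often combine \eqref{ineq_kato} with the mean value inequality: if $\Delta v\ge-M$ in $\R^N$, with
$M\ge0$, then
\begin{equation}\label{ineq_mean}
v(x)\le\frac1{|B_r|}\int_{B_r(x)}v\,dy+Mr^2\qquad\text{for a.e. $x$ and all $r>0$.}
\end{equation}

Bucur \cite{Bu} proved that $\la_i(\Om)^{-1}-\la_i(\omega)^{-1}\le C(\mathcal E(\omega)-\mathcal E(\Om))$ for
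quasi-open $\omega\subset\Om$, with $C$ independent of $\omega$. Since $F$ is locally Lipschitz, a minimizer
therefore satisfies
\begin{equation}\label{ineq_subsolution}
|\Om\setminus\omega|\le C\big(\mathcal E(\omega)-\mathcal E(\Om)\big)\qquad
\text{for all quasi-open }\omega\subset\Om.
\end{equation}
Indeed, this follows from minimality when the energy difference is small, and from $|\Om|<\infty$
otherwise. In other words $\Om$ is a shape subsolution for the torsion energy, and the following result
applies.

\begin{theorem}[\cite{Bu}, see also {\cite[Section 4]{KL2}}]\label{theo_bucur}
Every minimizer $\Om$ is bounded and has finite perimeter. Moreover, there are $c,r_0>0$ such that
\begin{equation}\label{ineq_nondeg}
\norm{w_\Om}_{L^\infty(B_r(x))}\ge cr\qquad\text{for all }x\in K_\Om,\ 0<r<r_0.
\end{equation}
\end{theorem}

The reduced boundary $\partial^*\Om$ is the set of points $x$ in the support of $|D\chi_\Om|$ at which
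$D\chi_\Om(B_r(x))/|D\chi_\Om|(B_r(x))$ tends to a unit vector as $r\to0^+$.

\begin{theorem}[{\cite[Theorem 1.2]{KL2}}]\label{theo_KL}
Every minimizer $\Om$ coincides a.e. with a set $\Om'$ such that
$\partial\Om'=\partial^*\Om\cup Z_{AC}\cup Z_C$, where:
\begin{enumerate}[\rm(i)]
\item $\partial^*\Om$ is relatively open in $\partial\Om'$ and is locally the graph of an analytic function;
\item $Z_{AC}$ has Hausdorff dimension at most $N-3$, and is empty if $N=2$;
\item $\Om$ has Lebesgue density one at every point of $Z_C$.
\end{enumerate}
\end{theorem}

\begin{remark}
This theorem is stated in \cite{KL2} under hypotheses labelled (A1--4) and (B1--5). As explained in
Section 2 of that paper, (A1--4) hold for every nondecreasing $F$ of class $C^1$, (B2) entails no loss of
generality, and (B3) is obtained by passing to $\Om^\sharp$. The remaining hypotheses say that $\Om$ is a
bounded minimizer of positive measure.
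\end{remark}

\begin{thebibliography}{99}

\bibitem{vdBC} M.~van den Berg and T.~Carroll.
Hardy inequality and $L^p$ estimates for the torsion function.
\emph{Bull. Lond. Math. Soc.}, 41:980--986, 2009.

\bibitem{vdBI} M.~van den Berg and M.~Iversen.
On the minimization of Dirichlet eigenvalues of the Laplace operator.
\emph{J. Geom. Anal.}, 23:660--676, 2013.

\bibitem{BNP} L.~Brasco, C.~Nitsch, and A.~Pratelli.
On the boundary of the attainable set of the Dirichlet spectrum.
\emph{Z. Angew. Math. Phys.}, 64:591--597, 2013.

\bibitem{BHP} T.~Brian\c{c}on, M.~Hayouni, and M.~Pierre.
Lipschitz continuity of state functions in some optimal shaping.
\emph{Calc. Var. Partial Differential Equations}, 23:13--32, 2005.

\bibitem{Bu} D.~Bucur.
Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian.
\emph{Arch. Ration. Mech. Anal.}, 206:1073--1083, 2012.

\bibitem{BMPV} D.~Bucur, D.~Mazzoleni, A.~Pratelli, and B.~Velichkov.
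Lipschitz regularity of the eigenfunctions on optimal domains.
\emph{Arch. Ration. Mech. Anal.}, 216:117--151, 2015.

\bibitem{CS} L.~Caffarelli and S.~Salsa.
\emph{A geometric approach to free boundary problems}.
American Mathematical Society, Providence, 2005.

\bibitem{DZ} G.~Dai and L.~Zhao.
Local minimizers of higher Dirichlet eigenvalues.
Preprint, arXiv:2611.38627, 2026.

\bibitem{EI} A.~El Soufi and S.~Ilias.
Domain deformations and eigenvalues of the Dirichlet Laplacian in a Riemannian manifold.
\emph{Illinois J. Math.}, 51:645--666, 2007.

\bibitem{FMZ} N.~Fusco, S.~Mukherjee, and Y.~R.-Y. Zhang.
A variational characterisation of the second eigenvalue of the $p$-Laplacian on quasi open sets.
\emph{Proc. Lond. Math. Soc.}, 119:579--612, 2019.

\bibitem{He} A.~Henrot.
\emph{Extremum problems for eigenvalues of elliptic operators}.
Birkh\"auser, Basel, 2006.

\bibitem{HP} A.~Henrot and M.~Pierre.
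\emph{Shape variation and optimization}.
European Mathematical Society, Z\"urich, 2018.

\bibitem{IM} M.~Iversen and D.~Mazzoleni.
Minimising convex combinations of low eigenvalues.
\emph{ESAIM Control Optim. Calc. Var.}, 20:442--459, 2014.

\bibitem{KL1} D.~Kriventsov and F.~Lin.
Regularity for shape optimizers: the nondegenerate case.
\emph{Comm. Pure Appl. Math.}, 71:1535--1596, 2018.

\bibitem{KL2} D.~Kriventsov and F.~Lin.
Regularity for shape optimizers: the degenerate case.
\emph{Comm. Pure Appl. Math.}, 72:1678--1721, 2019. Numbering as in arXiv:1710.00451.

\bibitem{MP} D.~Mazzoleni and A.~Pratelli.
Existence of minimizers for spectral problems.
\emph{J. Math. Pures Appl.}, 100:433--453, 2013.

\bibitem{MTV} D.~Mazzoleni, S.~Terracini, and B.~Velichkov.
Regularity of the optimal sets for some spectral functionals.
\emph{Geom. Funct. Anal.}, 27:373--426, 2017.

\bibitem{OK} B.~Osting and C.-Y. Kao.
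Minimal convex combinations of three sequential Laplace--Dirichlet eigenvalues.
\emph{Appl. Math. Optim.}, 69:123--139, 2014.

\bibitem{WK} S.~A. Wolf and J.~B. Keller.
Range of the first two eigenvalues of the Laplacian.
\emph{Proc. Roy. Soc. London Ser. A}, 447:397--412, 1994.

\bibitem{Neu}
On P\'olya's conjecture and the optimization of Neumann eigenvalues.
Preprint, arXiv:2612.21744, 2026.

\end{thebibliography}

\end{document}
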